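# Closed Form Solutions and Kasner Exponents of Bianchi Class B Vacuum Cosmology

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-exceptional vacuum Bianchi cosmologies of class B are governed by the sixth Painlevé equation. We label every solution by its late time data and express the Kasner exponents at its singularity through these labels. We then determine all solutions that can be written in closed form. For Types III and IV there are none besides the known ones. For Types VI$_h$ and VII$_h$ there are two infinite series of non-diagonal elementary solutions, with $h=-4/j^2$ and $h=4/(12-j^2)$. There are also ten sporadic solutions, attached to the tetrahedron, the octahedron and the icosahedron.

## 1 Introduction

Christodoulakis and Terzis [1] expressed the general Type III vacuum metric through the sixth Painlevé transcendent $P_{VI}$, and later did the same for Types VII$_h$ and IV [2, 3]. Valent [4] rederived the Type III reduction in both signatures. These representations do not say how the beginning of a given universe is related to its end, for which the qualitative picture is that of [5]. Nor do they say which solutions have a closed form, since a search among Riccati solutions, as in [1], cannot exclude other ones.

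The closed form cosmologies of which we are aware are the plane waves, the diagonal metrics of Ellis–MacCallum and Joseph [6, 7], Kinnersley's Type III family [8], Lukash's solution with $h=4/11$ [9], and the homogeneous Wainwright–Marshman metric [10], which has $h=-4$.

For all non-exceptional class B types we obtain: a) a global labelling of the solutions, b) an exact formula for the Kasner exponents in terms of the labels, and c) the complete list of closed form solutions. To our knowledge, all but the three non-diagonal entries just named are new.

Several of our tools are borrowed. The linear system is that of Belinskii–Zakharov and Maison [11]. Splitting its monodromy into two hypergeometric problems is Jimbo's idea [12]; his genericity conditions exclude Type III, so we give a direct proof. The map that generates the series is due to Kramer and Neugebauer [13], and such maps were applied to cosmology in [14]. Completeness rests on the theory of classical solutions of $P_{VI}$ [15–18].

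Section 2 contains the labelling, section 3 the Kasner exponents and section 4 the classification. Conclusions are in section 5, and an arithmetical step is given in the Appendix.

## 2 The General Solution

We consider line elements

$$ds^2=e^{2k(\tau)}(-d\tau^2+dx^2)+R\,g_{ab}\,dy^ady^b,\qquad R=e^xr(\tau),\quad g=e^{xM^T}G(\tau)e^{xM},\tag{2.1}$$

where $(y^a)=(y,z)$, $\det G=1$, and $M$ is a constant traceless matrix. This covers all class B vacuum cosmologies except the exceptional ones with $h=-1/9$ [6]. Put

$$m^2=-4\det M=-1/h,\qquad b^2=m^2+3 .$$

Then $m>0$ for Type VI$_h$, with $(m,b)=(1,2)$ for Type III. For Type VII$_h$, $m$ is imaginary, and for Types IV and V, $m=0$. When $b$ is real we take $b\ge0$.

With $x_\pm=x\pm\tau$, the vacuum equations are [7]

$$r''=r,\qquad (Rg^{-1}g_\tau)_\tau=(Rg^{-1}g_x)_x,\qquad 2k_\pm R_\pm=R_{\pm\pm}-\frac{R_\pm^2}{2R}+\frac R4\operatorname{tr}(g^{-1}g_\pm)^2 .\tag{2.2}$$

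The remaining equation follows from these when $R_+R_-\ne0$. If $r=e^{\pm\tau}$, then $g_\mp=0$, and we have the plane waves, flat space included. If $r=\cosh\tau$, the last equations give $2k_x\ge3/2$, which is impossible. We are left with $r=\sinh\tau$, $\tau>0$. We abbreviate $\sinh\tau,\cosh\tau,\coth\tau$ to $\mathrm{sh},\mathrm{ch},\mathrm{cth}$.

Write $G=F^TF$ with $\det F=1$ and $F'F^{-1}$ symmetric. Define a real $\omega$ and complex $V=V_1+iV_2$, $K=K_1+iK_2$ by

$$2F'F^{-1}=\begin{pmatrix}V_1&V_2\\V_2&-V_1\end{pmatrix},\qquad 2FMF^{-1}=\begin{pmatrix}K_1&K_2+\omega\\K_2-\omega&-K_1\end{pmatrix}.$$

Then $|K|^2-\omega^2=m^2$. The constancy of $M$ and the second equation of (2.2) read

$$K'=i\omega V,\qquad \omega'=\operatorname{Im}(K\bar V),\qquad V'+\mathrm{cth}\,V=(1+i\omega)K .\tag{2.3}$$

The variables $P=\frac12\sqrt{1-e^{-2\tau}}\,(V+K)$ and $Q=\frac12\sqrt{e^{2\tau}-1}\,(V-K)$ turn this into

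$$P'=i\omega P-\frac{Q}{2\,\mathrm{sh}},\qquad Q'=-i\omega Q-\frac{P}{2\,\mathrm{sh}},\qquad \omega'=\frac{\operatorname{Im}(P\bar Q)}{\mathrm{sh}} .\tag{2.4}$$

With $N=|P|^2+|Q|^2$ and $W=2P\bar Q$, the last equations of (2.2) become

$$|Q|^2-|P|^2=3,\qquad 4k'=N-\mathrm{cth}.\tag{2.5}$$

Conversely, a solution of (2.4), (2.5) determines the metric up to a factor $\kappa^2$ in $e^{2k}$ and a linear change of $(y,z)$. The orthogonal freedom in $F$ multiplies $P,Q$ by a common phase, or sends $(P,Q,\omega)$ to $(\bar P,\bar Q,-\omega)$.

It will be useful to allow any value of the first integral $|Q|^2-|P|^2$. In that case we call it $b^2-m^2$ and still define $k$ by (2.5). We always have

$$N^2-|W|^2=(b^2-m^2)^2,\qquad N\,\mathrm{ch}-\operatorname{Re}W=\mathrm{sh}\,(2\omega^2+m^2+b^2),\tag{2.6}$$

together with $\operatorname{Re}W=-\mathrm{sh}\,N'$ and $\operatorname{Im}W=2\,\mathrm{sh}\,\omega'$. The **swap** $(P,Q,\omega)\to(Q,P,-\omega)$ preserves (2.4) and $k$, and exchanges $m^2$ with $b^2$.

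To compare with [1], put $S=N\,\mathrm{sh}$ and $\xi=\mathrm{ch}$. Then $S_\xi=2\omega^2+m^2+b^2$. For $b^2=m^2+3$ and non-constant $\omega$, the Legendre transformation $\rho=S_\xi/3$, $u=(\xi S_\xi-S)/3$ takes (2.6) into

$$u_{\rho\rho}^2=\frac{(u_\rho^2-1)^2}{(6\rho-6-4m^2)(\rho^2-u^2-1)} .$$

For $m=1$ this is the equation integrated in [1].

**Lemma 1.** *Every solution of (2.4) exists for all $\tau>0$ and has limits, as $\tau\to\infty$,*

$$\Omega=\lim\omega,\qquad P_\infty=\lim e^{-i\Omega\tau}P,\qquad Q_\infty=\lim e^{i\Omega\tau}Q .$$

*Each triple of limits belongs to exactly one solution. Moreover $|P_\infty|^2=\Omega^2+m^2$ and $|Q_\infty|^2=\Omega^2+b^2$.*

*Proof.* The bounds $|N'|\le N/\mathrm{sh}$ and $|\omega'|\le N/(2\,\mathrm{sh})$ give global existence. They also show that $N$ is bounded at infinity and that $\omega=\Omega+O(e^{-\tau})$. The derivatives of $e^{-i\Omega\tau}P$ and $e^{i\Omega\tau}Q$ are then $O(e^{-\tau})$, so the limits exist. Their moduli follow from $|K|\to|P_\infty|$.

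Conversely, prescribe the limits. Integrate the equation for $\omega$ from infinity and insert the result into the integrated equations for $e^{-i\Omega\tau}P$ and $e^{i\Omega\tau}Q$. On a ball of bounded continuous functions on $[T,\infty)$, this defines a map with Lipschitz constant $O(e^{-T})$. It has a unique fixed point for large $T$. ∎

Up to scale, the cosmologies that are not plane waves are therefore labelled by

$$\Omega,\qquad W_\infty=2P_\infty\bar Q_\infty=2\sqrt{(\Omega^2+m^2)(\Omega^2+b^2)}\;e^{i\delta},\qquad \Omega^2+m^2\ge0,\tag{2.7}$$

with $(\Omega,\delta)$ and $(-\Omega,-\delta)$ identified. The number $\Omega$ specifies the plane wave approached at late times. The angle $\delta$ is the phase of the decaying oscillation about it.

The diagonal solutions $\omega=0$, $K=m$, $V=m\,\mathrm{cth}\pm b/\mathrm{sh}$ have $\Omega=0$ and $\delta=0,\pi$. For $m=0$ the label $\Omega=0$ is thus Joseph's Type V metric, and Type IV has $\Omega\neq0$.

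**Lemma 2.** *Let $b^2=m^2+3$. As $\tau\to0$, $\tau K$ and $\tau\omega$ tend to zero, and $\tau V$ tends to a limit $V_0$. With $v=|V_0|$, the Kasner exponents are*

$$\frac{v^2-1}{v^2+3},\qquad \frac{2+2v}{v^2+3},\qquad \frac{2-2v}{v^2+3}.$$

*If $v>1$, then $m$ is real and $v=b\pm m$.*

*Proof.* The function $S$ is positive and $S'=\mathrm{sh}\,(2|K|^2+3)$, so $\int_0^1\tau|K|^2d\tau<\infty$. Since $\omega^2=|K|^2-m^2$, the derivative $(\mathrm{sh}\,V)'=\mathrm{sh}\,(1+i\omega)K$ is integrable, and $V_0$ exists. Now $K'=i\omega V$ gives $|(\tau^2|K|^2)'|\le C\tau|K|(1+|K|)$. So $\tau^2|K|^2$ has a limit, which must vanish because $\int\tau|K|^2$ converges. Hence $\tau N\to v^2$. Normalizing the expansion rates $k'$ and $(\mathrm{cth}\pm|V|)/2$ gives the exponents.

Suppose $v>1$ and write $K=(K_\parallel+iK_\perp)V/|V|$. The first equation of (2.5) gives $K_\parallel\to(v^2-3)/(2v)$. By (2.3),

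$$\omega'=|V|K_\perp,\qquad K_\perp'=|V|\omega-\frac{K_\parallel(K_\perp+\omega K_\parallel)}{|V|}.$$

The coefficients in the last term are $O(\tau)$. By Levinson's theorem, $(\omega,K_\perp)$ either grows like $\tau^{-v+o(1)}$ or tends to zero. Growth contradicts $\tau K\to0$. Thus $K_\parallel^2\to m^2$, which gives $v=b\pm m$. ∎

## 3 Derivation of the Kasner exponents from the late time data

For complex $p$ write $\hat p=\begin{pmatrix}0&p\\\bar p&0\end{pmatrix}$, and let $\sigma_3=\operatorname{diag}(1,-1)$. With $p=V+K$, $q=V-K$ and $s^2=(1-e^{x_-})/(1-e^{x_+})$, consider

$$\partial_+\Psi=\tfrac14(-i\omega\sigma_3+s\hat p)\Psi,\qquad \partial_-\Psi=\tfrac14(-i\omega\sigma_3-s^{-1}\hat q)\Psi .$$

Since $\partial_\pm\ln s=(s^{\pm2}-1)e^{\pm\tau}/(4\,\mathrm{sh})$, the compatibility conditions are

$$\omega'=\tfrac12\operatorname{Im}(p\bar q),\qquad p'-i\omega p=q'+i\omega q=-\frac{e^{-\tau}p+e^\tau q}{2\,\mathrm{sh}},$$

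which are (2.3). Take $\zeta=se^{\tau/2}$ and $\tau$ as independent variables, and put $D=\zeta^2+\zeta^{-2}-2\,\mathrm{ch}$. The system becomes

$$D\,\zeta\partial_\zeta\Psi=\Big[-2i\omega\,\mathrm{sh}\,\sigma_3+\sqrt{2\,\mathrm{sh}}\,(\zeta\hat P-\zeta^{-1}\hat Q)\Big]\Psi,\tag{3.1}$$

$$D\,\partial_\tau\Psi=\Big[\tfrac{i\omega}2(\zeta^2-\zeta^{-2})\sigma_3+\frac{(\zeta^{-1}-\zeta\,\mathrm{ch})\hat P+(\zeta-\zeta^{-1}\mathrm{ch})\hat Q}{\sqrt{2\,\mathrm{sh}}}\Big]\Psi.\tag{3.2}$$

Equation (3.1) is Fuchsian and regular at $0$ and $\infty$. Its exponents are $\pm m/2$ at $\zeta=\pm e^{\tau/2}$ and $\pm b/2$ at $\zeta=\pm e^{-\tau/2}$. By (3.2) its monodromy does not depend on $\tau$. This is the isomonodromy problem of $P_{VI}$, with cross ratio $t=\tanh^2(\tau/2)$.

On the ray $\zeta=ie^\eta$, equation (3.1) reads

$$\partial_\eta\Psi=i\,\frac{\omega\,\mathrm{sh}\,\sigma_3-\sqrt{\mathrm{sh}/2}\,(e^\eta\hat P+e^{-\eta}\hat Q)}{\cosh2\eta+\mathrm{ch}}\,\Psi .\tag{3.3}$$

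Its transport matrix $H$ from $\eta=-\infty$ to $\eta=+\infty$ lies in $SU(2)$. Evaluating (3.2) at $\zeta=0,\infty$ gives $H'=\frac{i\omega}2(\sigma_3H+H\sigma_3)$. Hence **$|H_{11}|$ is conserved**, and we can compute it at both ends of time. We use the fact that two unitary transports differ by at most the $L^1$ distance of their generators.

### The limit $\tau\to0$

By Lemma 2, the generator in (3.3) converges in $L^1$ to $-i\hat V_0/(2\cosh\eta)$. So $H\to\exp(-i\pi\hat V_0/2)$, and

$$|H_{11}|^2=\cos^2(\pi v/2).\tag{3.4}$$

### The limit $\tau\to\infty$

Split $H=H_+H_-$ at $\eta=0$. On $\eta=\tau/2+\nu\ge0$, the generator differs in $L^1$ by $o(1)$ from

$$i\Big[\frac{\Omega\,\sigma_3}{1+e^{2\nu}}-\frac{\widehat{e^{i\Omega\tau}P_\infty}}{2\cosh\nu}\Big].\tag{3.5}$$

This is a two-level problem of Demkov–Kunike type [19]. A diagonal conjugation replaces $e^{i\Omega\tau}P_\infty$ by $\varrho=\sqrt{\Omega^2+m^2}$. Let $\mathcal S_m$ be the value at $\nu=+\infty$ of the solution that behaves as $e^{i\Omega\nu\sigma_3}$ at $-\infty$.

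Put $\ell=e^{2\nu}/(1+e^{2\nu})$. For $\varrho\ne0$, the first column of that solution is

$$\Big(\ell^{i\Omega/2}f,\ \ \frac{2i}{\varrho}\,\ell^{(1+i\Omega)/2}\sqrt{1-\ell}\;f_\ell\Big),\qquad f={}_2F_1\Big(\frac{i\Omega+m}2,\frac{i\Omega-m}2;\frac12+i\Omega;\ell\Big).$$

Gauss' formulas at $\ell=1$ give $\mathcal S_m=\begin{pmatrix}\alpha_m&-i\bar\beta_m\\-i\beta_m&\bar\alpha_m\end{pmatrix}$, where

$$\alpha_m=\frac{\sqrt\pi\,\Gamma(\frac12+i\Omega)}{\prod_\pm\Gamma\big(\frac{1+i\Omega\pm m}2\big)},\qquad \beta_m=\frac\varrho2\,\frac{\sqrt\pi\,\Gamma(\frac12+i\Omega)}{\prod_\pm\Gamma\big(1+\frac{i\Omega\pm m}2\big)} .$$

These expressions also hold for $\varrho=0$, where $\mathcal S_m=1$. The reflection and duplication formulas yield

$$|\alpha_m|^2-|\beta_m|^2=\frac{\cos\pi m}{\cosh\pi\Omega},\qquad \alpha_m\beta_m=\frac\varrho2\,\frac{2^{2i\Omega}\,\Gamma(\frac12+i\Omega)^2}{\prod_\pm\Gamma(1+i\Omega\pm m)} .\tag{3.6}$$

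Let $U_P=e^{i(\Omega\tau+\arg P_\infty)\sigma_3/2}$ and $U_Q=e^{i(-\Omega\tau+\arg Q_\infty)\sigma_3/2}$. We have found

$$H_+=U_P\,\mathcal S_m\,e^{i\Omega\tau\sigma_3/2}\,U_P^{-1}+o(1).$$

On $\eta=-\tau/2-\nu\le0$ we meet (3.5) again, with $e^{-i\Omega\tau}Q_\infty$ in place of $e^{i\Omega\tau}P_\infty$, traversed in the opposite order. After conjugation the generator is a symmetric matrix, so reversing the order transposes the transport:

$$H_-=U_Q\,e^{i\Omega\tau\sigma_3/2}\,\mathcal S_b^T\,U_Q^{-1}+o(1).$$

In $H_+H_-$ the diagonal factors between $\mathcal S_m$ and $\mathcal S_b^T$ combine to $e^{-i\delta\sigma_3/2}$. Therefore

$$|H_{11}|=\big|\alpha_m\alpha_be^{-i\delta/2}-\bar\beta_m\bar\beta_be^{i\delta/2}\big| .$$

Comparing with (3.4) and using (3.6), we obtain the first result.

**Theorem 1.** *The cosmology with labels (2.7) has the Kasner exponents of Lemma 2, with*

$$\cos\pi v=\frac{\cos\pi m\,\cos\pi b}{\cosh^2\pi\Omega}-\frac12\operatorname{Re}\big(\mathcal G\,\bar W_\infty\big),\qquad \mathcal G=\frac{2^{4i\Omega}\,\Gamma(\frac12+i\Omega)^4}{\prod_\pm\Gamma(1+i\Omega\pm m)\,\Gamma(1+i\Omega\pm b)} .\tag{3.7}$$

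*Here $0\le v\le1$, unless $m$ is real and $v=b\pm m$.*

This is a spherical law of cosines. If $\cos\theta_m=\cos\pi m/\cosh\pi\Omega$ with $0\le\theta_m\le\pi$, and $\theta_b$ is defined likewise, then

$$\cos\pi v=\cos\theta_m\cos\theta_b-\sin\theta_m\sin\theta_b\cos(\delta-\arg\mathcal G).$$

For Type III it reduces to

$$\cos^2\frac{\pi v}2=\tanh^2\pi\Omega\;\sin^2\frac{\delta-\arg\mathcal G}2 .$$

We shall also need two monodromy traces of (3.1). On the unit circle, $\zeta\partial_\zeta\Psi\,\Psi^{-1}\to i\Omega\sigma_3$ as $\tau\to\infty$. Along the imaginary axis, the symmetry $\zeta\to-\zeta$ shows that the monodromy is $\sigma_3H^{-1}\sigma_3H$. The traces along these two loops are therefore

$$X=2\cosh2\pi\Omega,\qquad Y=2\cos\pi v.\tag{3.8}$$

## 4 The Closed Form Solutions

We say that a metric (2.1) has **closed form** if $k$ and $G$ are Liouvillian functions of $\tau$. This means that they are built from $\tau$ by algebraic operations, exponentials and quadratures. The Painlevé variable of [1] is algebraic in $e^\tau$, so using it gives the same notion.

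A metric has closed form exactly when $\omega$ is Liouvillian. In one direction, $\omega^2$ is rational in $G$. In the other, (2.6) gives $N$ and $W$ algebraically from $e^\tau,\omega,\omega'$, and $k$ and $\arg Q$ follow by quadrature. For $M\neq0$, the matrix $FMF^{-1}$ then fixes $F$ up to a factor $e^{\chi(\tau)M}$, and $\chi$ is a further quadrature.

**Theorem 2.** *A vacuum cosmology (2.1) has closed form if and only if it is one of the following.*

* *(a) A plane wave, or a diagonal solution of Ellis–MacCallum or Joseph.*
* *(b) A solution with $m>0$, $\Omega=0$ and arbitrary $\delta$, where $m$ or $b$ is an integer.*
* *(c) The solution with $m>0$, $\Omega=0$ and $\delta=\pm\pi/2$, where $2m$ or $2b$ is an odd integer.*
* *(d) The Type VII$_h$ solution with $W_\infty=0$, for $h=4/11$ or $h=4/3$.*
* *(e) One of the ten solutions with $\Omega=0$ in the table below, where $\delta$ is fixed by $v$ through (3.7).*

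| $b+m$ | $h$ | $v$ |
|---|---|---|
| 2 | $-16$ | $1/3$ |
| 5 | $-25/121$ | $2/3,\ 4/5$ |
| 6 | $-16/121$ | $1/3$ |
| 9 | $-9/169$ | $2/5,\ 1/2,\ 2/3,\ 4/5$ |
| 15 | $-25/1369$ | $2/5,\ 2/3$ |

*The metrics (a)–(d) are elementary. In (e), $\omega$ is algebraic in $e^\tau$.*

The values of $h$ in (b)–(d) are $-4/j^2$ with $j=2m=1,2,3,\dots$, and $4/(12-j^2)$ with $j=2b=1,3,4,5,\dots$

### Construction of the solutions (b)–(d)

Let $\mu=\pm m$ be real and non-zero, and let $b^2$ be arbitrary. Write $K=(\mu+i\omega)e^{i\psi}$ and $V=(a+if)e^{i\psi}$. Then (2.3) is equivalent to $\psi'=f$ and

$$\omega'=a\omega-\mu f,\qquad f'=-(a+\mathrm{cth})f+(\mu+1)\omega,\qquad a'=-\mathrm{cth}\,a+\mu+f^2-\omega^2 .\tag{4.1}$$

In these variables

$$b^2=(a\,\mathrm{sh}-\mu\,\mathrm{ch})^2+\mathrm{sh}^2(f^2+\omega^2)-2\,\mathrm{sh}\,\mathrm{ch}\,f\omega,$$

$$N=\mathrm{sh}\,\mathrm{ch}\,(a^2+f^2+\mu^2+\omega^2)-2\,\mathrm{sh}^2(a\mu+f\omega).$$

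Define $E$ by $E'=aE$. When $b^2=m^2+3$, the line element is

$$ds^2=\kappa^2e^{2k}(-d\tau^2+dx^2)+\mathrm{sh}\Big[Ee^{(1+\mu)x}\Big(dy-\frac{\omega e^{-\mu x}}{\mu E}dz\Big)^2+\frac{e^{(1-\mu)x}}{E}dz^2\Big].\tag{4.2}$$

**Lemma 3.** *The maps*

$$I:\ (\mu,\,\omega,\,a+if,\,E,\,e^{2k})\mapsto\Big(-\mu,\ \omega,\ (a+if)\frac{i\omega-\mu}{i\omega+\mu},\ \frac{1+\omega^2/\mu^2}{E},\ e^{2k}\Big),$$

$$J:\ (\mu,\,\omega,\,f,\,a,\,E,\,e^{2k})\mapsto\Big(-\mu-1,\ f,\ \omega,\ -a-\mathrm{cth},\ \frac1{E\,\mathrm{sh}},\ e^{2k}E\sqrt{\mathrm{sh}}\Big)$$

*take solutions to solutions and preserve $b^2$ and $\Omega$. The map $I$ preserves $\delta$, and so does $J$ when $\mu>0$ and $\Omega=0$.*

*Proof.* The map $I$ describes the same $(K,V,\omega)$ with the other sign of $\mu$. The formula for $E$ follows from the first equation of (4.1).

Substitution shows that $J$ preserves (4.1) and $b^2$, and that it adds $2a+\mathrm{cth}$ to $N$. Since $V-K=O(e^{-\tau})$, we have $f\to\Omega$, so $\Omega$ is preserved. For $\Omega=0$,

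$$W_\infty=2\mu\lim\mathrm{sh}\,\big(a-\mu-i(f-\omega)\big).$$

The map $J$ reverses the sign of this limit, so it multiplies $W_\infty$ by $(\mu+1)/\mu$. ∎

Starting from $\mu<0$, the composition $JI$ thus raises $m$ by one. It keeps $E$, $\omega$ and $e^{2k}$ elementary and regular on $\tau>0$. We apply it repeatedly to three seeds, each checked directly in (4.1) with $a=E'/E$.

1. Let $\Sigma=\Sigma_0+b\ln\tanh(\tau/2)$ and
$$\mu=-1,\qquad f=0,\qquad \omega=bE=\frac{b}{\mathrm{sh}\cosh\Sigma},\qquad e^{2k}=\mathrm{sh}^{b^2/2}\cosh\Sigma .$$
Here $\Omega=0$ and $e^{i\delta}=\tanh\Sigma_0-i\operatorname{sech}\Sigma_0$, so every non-diagonal $\delta$ occurs up to sign.
2. Let $\mu=-\frac12$, $E=\mathrm{sh}^{-1/2}$, $e^{2k}=\mathrm{sh}^{-3/8}e^{|b|^2\tau/2}$ and $\omega=-f=b\,(e^{2\tau}-1)^{-1/2}$. Here $\Omega=0$ and $\delta=-\pi/2$.
3. Take the same $\mu$, $E$ and $k$, with $\omega=f=\Omega\,(1-e^{-2\tau})^{-1/2}$ and $b^2=-\Omega^2$. Here $W_\infty=0$.

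The first two seeds give (b) and (c) when $2m$ is an integer. When $2b$ is an integer, we run the same recursion with the roles of $m$ and $b$ exchanged and then apply the swap. This gives elementary $\omega$ and $e^{2k}$ for every $m>0$. The function $E$ is elementary too. Indeed $E=e^{2\tilde k-2k}/\sqrt{\mathrm{sh}}$, where $\tilde k$ belongs to the image under $J$, and by Lemmas 1 and 3 that image is the member of the same series with $m+1$ in place of $m$.

The first seed with $b=2$ is Kinnersley's family, and the second with $b^2=13/4$ is the Wainwright–Marshman metric. One step from the first seed, with $b^2=7$, gives a family of **Type VI$_{-1/4}$**:

$$ds^2=\kappa^2\Delta\,\mathrm{sh}^3(-d\tau^2+dx^2)+\mathrm{sh}\Big[\frac{\cosh\Sigma}{\Delta}e^{-x}\big(dy+(\sqrt7\,\mathrm{ch}+7\tanh\Sigma)e^{2x}dz\big)^2+\frac{\Delta}{\cosh\Sigma}e^{3x}dz^2\Big],\tag{4.3}$$

where $\Delta=7+\mathrm{sh}^2\cosh^2\Sigma$ and $\Sigma=\Sigma_0+\sqrt7\ln\tanh(\tau/2)$.

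The swap of the third seed with $\Omega^2=11/4$ is Lukash's solution. For $\Omega^2=3/4$, one step followed by the swap gives $m^2=-3/4$ and $b=3/2$. With $\epsilon=e^{-2\tau}$ we find

$$\omega^2=\frac34\,\frac{(4+3\epsilon)^2}{(4-\epsilon)^2(1-\epsilon)},\qquad e^{2k}\propto e^\tau(4-\epsilon)(1-\epsilon)^{-3/8}.$$

Put $w=y+iz$ and write

$$g=\cosh\vartheta\,|dw|^2+\sinh\vartheta\operatorname{Re}\big(e^{i(\sqrt3x/2+\chi)}dw^2\big).$$

Then $\omega^2=\frac34\cosh^2\vartheta$, and $\frac{\sqrt3}2\chi'\sinh^2\vartheta=\operatorname{Re}(V\bar K)=\frac12(N-3\,\mathrm{cth})$. This integrates to $\chi=-\frac{\sqrt3}2\tau-\arctan\frac{\epsilon}{4\sqrt3}$. The result is the **Type VII$_{4/3}$** metric

$$ds^2=\kappa^2\frac{e^\tau(4-\epsilon)}{(1-\epsilon)^{3/8}}(-d\tau^2+dx^2)+e^{x+\tau}\frac{\sqrt{1-\epsilon}}{4-\epsilon}\Big\{(4+3\epsilon)|dw|^2+e^{-\tau}\operatorname{Re}\big[(4\sqrt3-i\epsilon)e^{i\sqrt3(x-\tau)/2}dw^2\big]\Big\}.\tag{4.4}$$

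### Completeness of the list

Put $c_m=2\cos\pi m$ and $c_b=2\cos\pi b$. The traces (3.8), with the trace $Z$ for the third pairing of the poles, satisfy the Fricke relation

$$X^2+Y^2+Z^2+XYZ-(c_m^2+c_b^2)X-2c_mc_b(Y+Z)+2c_m^2+2c_b^2+c_m^2c_b^2-4=0 .$$

With $Y_0=2c_mc_b/(X+2)$, it can be written as

$$(Y-Y_0)^2+(Z-Y_0)^2+X(Y-Y_0)(Z-Y_0)+\frac{(X-2)(X+2-c_m^2)(X+2-c_b^2)}{X+2}=0 .\tag{4.5}$$

The cubic is quadratic in each coordinate, and exchanging the two roots defines three involutions. The first replaces $X$ by $X'=c_m^2+c_b^2-X-YZ$. The singular points of the cubic are the common fixed points of the three.

Let $\mathcal C=\{2\cos\pi r:r\in\mathbb Q\}$. We use the following published results.

* **(F1)** [16] Riccati solutions of $P_{VI}$ correspond to singular points of the cubic. Over smooth points the monodromy is irreducible, and solution germs correspond bijectively to points. Analytic continuation acts by the even words in the involutions.
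* **(F2)** [15] A classical solution of $P_{VI}$, in particular a Liouvillian one, is a Riccati solution or is algebraic.
* **(F3)** [17] A solution is algebraic if and only if it is finitely many-valued.
* **(F4)** [18] If an involution moves a point of a finite orbit, the two coordinates it leaves unchanged lie in $\mathcal C\setminus\{\pm2\}$.
* **(F5)** [18] Up to permutations and changes of two signs, a finite orbit with more than one point is one of the following:
  * $\{(u,0,0),(u',0,0)\}$;
  * $\{(1,0,0),(1,u,0),(1,0,u)\}$;
  * $\{(1,1,1),(u,1,1),(1,u,1),(1,1,u)\}$;
  * an orbit on the Cayley cubic, which has no linear terms;
  * one of 45 exceptional orbits, all of which have rational local exponents.

At a smooth point, the $P_{VI}$ solution with its derivative, and the traces of products of the residues of (3.1), are algebraic over each other and $t$. These traces are algebraic in $e^\tau,\omega,N,W,\bar W$. The one formed from the residues at $\pm e^{\tau/2}$ equals $-\omega^2-m^2/2$. So (F1)–(F3) give the following criterion.

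> *At a smooth point, the metric has closed form if and only if $\omega$ is algebraic in $e^\tau$, and this holds if and only if the orbit of $(X,Y,Z)$ is finite.*

If $\Omega\ne0$, then $X>2$ and the point is smooth. Indeed, by (4.5) a singular point would need $c_m^2=c_b^2=X+2>4$. Then $m$ and $b$ would be imaginary and of equal modulus, contrary to $b^2=m^2+3$. The label $\Omega=0=m$ is Joseph's solution, so three cases remain.

### Case I: $\Omega\neq0$, $W_\infty\neq0$

Here $2\,\mathrm{sh}\,\omega'=\operatorname{Im}(W_\infty e^{2i\Omega\tau})+o(1)$ changes sign infinitely often. So $\omega$ is not algebraic in $e^\tau$, and there is no closed form.

### Case II: $\Omega\neq0$, $W_\infty=0$

Now $\Omega^2=-m^2$, the type is VII$_h$, and $X+2=c_m^2>4$. Theorem 1 gives $Y=2c_b/c_m=Y_0$, and (4.5) gives $Z=Y_0$. The point is fixed by the last two involutions. Being smooth, it is moved by the first, to

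$$X'=2+c_b^2(1-4/c_m^2).$$

If $c_b\ne0$, then $X'>2$, and the second involution changes the coordinate $Y$ of $(X',Y,Z)$ by $(X-X')Z\ne0$. By (F4) the orbit is infinite. So closed form requires $c_b=0$. Since $b^2<3$, this means $b=\frac12$ or $b=\frac32$, which is (d).

### Case III: $\Omega=0$, $m>0$

Put $A=2\cos\pi(b+m)$ and $B=2\cos\pi(b-m)$. Then $A+B=c_mc_b$ and $AB=c_m^2+c_b^2-4$. Theorem 1 and (4.5) give

$$X=2,\qquad Y=A\cos^2\tfrac\delta2+B\sin^2\tfrac\delta2,\qquad Y+Z=A+B,\tag{4.6}$$

$$2-X'=YZ-AB=(Y-A)(B-Y)=\tfrac14(A-B)^2\sin^2\delta .\tag{4.7}$$

If $X'=2$, then either $\sin\delta=0$ and the solution is diagonal, or $A=B$ and we are in (b).

If $X'\ne2$, the point is smooth, and closed form is equivalent to finiteness of the orbit. When $Y=Z=0$ we are in (c). Suppose instead that $(Y,Z)\neq(0,0)$ and that the orbit is finite. The last two involutions displace $(X',Y,Z)$ by $(2-X')Z$ and $(2-X')Y$, so one of them moves it. By (F4),

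$$X',\,Y,\,Z\in\mathcal C\setminus\{\pm2\}.$$

Next, (F5) shows that $m$ and $b$ are rational:

* The two-point orbit would need $Y=Z=0$.
* A three- or four-point orbit containing a coordinate $2$ has integer coordinates. Then $A+B$ and $AB$ are integers, and $A,B\in[-2,2]$. By Kronecker's theorem $A,B\in\mathcal C$.
* The Cayley cubic needs $c_m=c_b=0$.
* The exceptional orbits have rational exponents.

The Appendix shows that these conditions leave only the ten entries of the table.

It remains to prove that those ten orbits are finite. Changing the signs of $Y,Z,A,B$ if necessary, we have $A=2$ in each of them. Put

$$(X,Y,Z)=(2-x_1^2,\ 2-x_2^2,\ 2-x_3^2),\qquad x_1^2+x_2^2+x_3^2-x_1x_2x_3=2-B .$$

The involutions lift to $x_1\to x_2x_3-x_1$ and its permutations. With $\phi=(1+\sqrt5)/2$, our points are, up to order,

$$(0,1,1),\quad(0,1,\sqrt2),\quad(0,1,\phi),\quad(0,1,\phi^{-1}),\quad(0,\phi^{-1},\phi).$$

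These are the five triples of Dubrovin and Mazzocco [20]. Each consists of twice the cosines of the angles between three mirrors of the tetrahedral, octahedral or icosahedral reflection group. Up to signs, an involution replaces one mirror by its reflection in another. The groups are finite, so the orbits are finite. This proves Theorem 2. ∎

## 5 Conclusions

Every non-exceptional class B vacuum cosmology other than a plane wave is specified by a scale and the labels (2.7). Formula (3.7) gives its Kasner exponents from those labels.

For Type III, the plane waves, the Ellis–MacCallum metrics and Kinnersley's family exhaust the closed form solutions, as the search in [1] suggested. Type IV has only its plane waves. Type VII$_h$ has, besides plane waves, exactly two up to scale: Lukash's solution and (4.4). In Type VI$_h$, Kinnersley's family is the first member of two infinite series of one-parameter families.

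The ten sporadic solutions are identified by their labels and proved to have algebraic $\omega$; we have not written out their line elements. Our results concern Lorentzian metrics with spacelike orbits, and closed form refers to the time $\tau$. The exceptional Type VI$_{-1/9}$ models are not treated.

## Appendix

We complete Case III. Here $q=b+m>\sqrt3$ is rational and $b-m=3/q$. By the *denominator* of $2\cos\pi r$ we mean that of $r$. We have three constraints.

* The denominators of $A$ and $B$ are coprime, because that of $3/q$ divides the numerator of $q$.
* All Galois conjugates of $X'$ lie in $(-2,2)$. By (4.7), $Y$ and $Z$ therefore lie strictly between $A$ and $B$, and this remains true under every Galois conjugation.
* $A\ne-B$. Otherwise one of $2m,2b$ is an odd integer. The other is rational and $(2b)^2-(2m)^2=12$, so it is an odd integer too. But odd squares are congruent modulo 8.

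By (4.6), the four elements $A,B,-Y,-Z$ of $\mathcal C$ have sum zero. Such sums are classified in [21] (see also [18]). Up to order and an overall sign, they consist of two cancelling pairs or are one of

1. $0,\ 2\cos\theta,\ 2\cos(\theta+\frac{2\pi}3),\ 2\cos(\theta-\frac{2\pi}3)$;
2. $0,\ -1,\ \phi,\ -\phi^{-1}$;
3. $2,\ -1,\ -\phi,\ \phi^{-1}$;
4. $1,\ 2\cos\frac{2\pi}7,\ 2\cos\frac{4\pi}7,\ 2\cos\frac{6\pi}7$;
5. $1,\ -\phi,\ 2\cos\frac\pi{15},\ 2\cos\frac{11\pi}{15}$, or its Galois conjugate.

Two cancelling pairs would give $A=-B$ or $A\in\{Y,Z\}$, and both are excluded.

**Sums 4 and 5.** After a conjugation, coprimality forces $\{A,B\}=\{1,2\cos\frac{2\pi}7\}$ and $\{A,B\}=\{1,-\phi\}$ respectively. The numbers $-2\cos\frac{4\pi}7$ and $-2\cos\frac\pi{15}$ then fail to lie between $A$ and $B$.

**Sum 3.** Since $|Y|,|Z|<2$, the term $2$ is one of $A,B$. The other has denominator 3 or 5.

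**Sums 1 and 2, with $Y$ or $Z$ zero.** Then $AB<0$ in all conjugates. In sum 2, coprimality gives $\{A,B\}=\{-1,\phi\}$ up to conjugation, and the conjugate pair $\{-1,-\phi^{-1}\}$ violates this. In sum 1, the angles of $A$ and $B$ differ by $2\pi/3$, so their coprime denominators are 1 and 3.

**Sums 1 and 2, with $A$ or $B$ zero.** Then $YZ=2-X'$ is positive in all conjugates. In sum 2 it would be $-\phi$, $\phi^{-1}$ or $-1$, which is impossible. In sum 1, let $2\cos\theta$ be the other member of $\{A,B\}$. Then $YZ=2\cos2\theta-1$. The primitive $n$-th roots of unity have mean at most $\frac12$ for $n\ge2$, so positivity in all conjugates forces $\cos2\theta=1$. Thus the other member is $\pm2$, and $Y=Z=\pm1$.

In every surviving case, one of $q,3/q$ is an integer and the other has denominator 2, 3 or 5. If $3/q<\sqrt3$ is an integer, then $q=3$ and both denominators are 1. So $q$ is the integer, and $q\in\{2,5,6,9,15\}$. Sums 1 and 3 then give:

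| $q$ | $(A,B)$ | $\{Y,Z\}$ |
|---|---|---|
| 2, 6 | $(2,0)$ | $\{1,1\}$ |
| 5 | $(-2,-\phi^{-1})$ | $\{-1,-\phi\}$ |
| 9 | $(-2,1)$ | $\{0,-1\}$ or $\{\phi^{-1},-\phi\}$ |
| 15 | $(-2,\phi)$ | $\{-1,\phi^{-1}\}$ |

Each value of $Y$ lies strictly between $A$ and $B$. By (4.6) and Lemma 1 it is therefore attained by exactly one cosmology, up to scale. By Lemma 2, $Y=2\cos\pi v$ with $0<v<1$. Since $h=-4q^2/(q^2-3)^2$, this is the table of Theorem 2.
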